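\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Av}[1]{\Bigl\langle #1\Bigr\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\G}{{\cal G}}

\begin{document}

\title{The Sharpe Ratio Needed to Explain\\ the Forward Interest Rate Term Structure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Matacz and Bouchaud found that the one-factor Gaussian Heath-Jarrow-Morton ({\sc hjm}) model reproduces neither the square-root law of the average Forward Rate Curve ({\sc frc}) nor its dependence on the past spot trend. We determine what stationary arbitrage-free models can achieve with any number of factors and any market price of risk. We give a necessary and sufficient condition for an average {\sc frc} and a volatility function to be attainable at a given Sharpe ratio, and show that two Gaussian factors then suffice. For futures rates we find the exact Sharpe ratio needed to reproduce the trend as well, allowing for stochastic volatility and jumps. Among Gaussian models, we prove that the least squared Sharpe ratio compatible with a fitting error $\epsilon$ is asymptotic to $\Gamma/\epsilon$, with an explicit constant $\Gamma$. A four-factor model which matches the average {\sc frc} and the volatility exactly attains this limit.
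\end{abstract}

\section{Introduction}

A statistical description of the forward rate curve ({\sc frc}) is most useful for pricing and hedging when it can be reconciled with the absence of arbitrage. The Heath-Jarrow-Morton ({\sc hjm}) framework \cite{hjm} says which dynamics are allowed, but it leaves the number of factors and the market price of risk free. When one member of this family fails to fit the data, it is therefore unclear whether the fault lies with that member or with the whole family.

Following \cite{FRC}, Matacz and Bouchaud \cite{MB,MB2} documented two regularities in interest rate futures.
\begin{itemize}
\item The average spread over the spot rate grows with the maturity $\theta$ as $a(\sqrt\theta-\sqrt{\theta_{\min}})$, where $a$ is close to the spot volatility $\sigma_r$. They read this as Value-at-Risk pricing by lenders.
\item The deviation from this average follows a moving average of past spot increments, with a memory of about 100 trading days. This `anticipated trend' accounts for the hump in the volatility near one year.
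\end{itemize}
They showed that the one-factor Gaussian {\sc hjm} model with a constant market price of risk misses both features, and they left open how trend models relate to {\sc hjm}.

Later work on string models \cite{SS,BB,LB} concentrated on correlations between maturities. The square-root law was found again in some sub-periods of 1994-2023 \cite{LB}. Consistency theory \cite{BC,Fil} decides whether a given family of curves is exactly arbitrage-free. An inconsistent family can be corrected analytically \cite{CDR} or by penalized optimization \cite{KH}, and very general price processes lie close to arbitrage-free ones \cite{GRS}. These results do not give the least risk premium that such a correction requires. Bounds on risk premia go back to Hansen and Jagannathan \cite{HJ}, and average spreads were related to the entropy of the pricing kernel in \cite{BCZ}. Duffee \cite{Duffee} found empirically that Sharpe ratios are highest at short maturities, and that they become enormous in flexible Gaussian models with four or five factors.

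This paper has two goals. In Section 2 we compute the least Sharpe ratio at which any stationary model can reproduce the first regularity, and then both. The lower bounds there are of Hansen-Jagannathan type, and the main point is that they are sharp. In Section 3 we replace the one-factor comparison of \cite{MB} by the asymptotically exact trade-off between fitting error and Sharpe ratio over all Gaussian {\sc hjm} models. We use no new data. All numerical values follow by arithmetic from the fits published in \cite{MB}.

\section{General Results}

As in \cite{MB} we identify the shortest maturity with the spot. We write $x=\theta-\theta_{\min}\in[0,L]$, and denote the curve by $f(t,x)$, the spot by $r(t)=f(t,0)$, and the rate with fixed expiry $T$ by $F(t,T)=f(t,T-t)$. Expectations are written $\av{\cdot}$, and $\|\cdot\|$ is the root mean square. By a {\it model} we mean the no-arbitrage dynamics
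\begin{equation}\label{hjm}
d_tF(t,T)=\vec\sigma(t,x)\cdot\Bigl[d\vec W(t)-\vec\lambda(t)\,dt+\chi\,\vec\Sigma(t,x)\,dt\Bigr],
\qquad \vec\Sigma(t,x)=\int_0^x\vec\sigma(t,u)\,du,
\end{equation}
where $x=T-t$. Here $\chi=1$ for forward rates and $\chi=0$ for futures rates, which are the quantities measured in \cite{MB}. The vector $\vec W=(W_0,W_1,\dots)$ consists of finitely or countably many independent Brownian motions. The volatility $\vec\sigma$ and the market price of risk $\vec\lambda$ are predictable and square integrable, and $\vec\sigma$ is mean-square continuous in $x$. We assume that $\vec\sigma$, $\vec\lambda$, the spread $f-r$ and the increments of $r$ and $\vec W$ are jointly stationary and integrable. No Markov property is assumed.\footnote{For $\chi=0$ our lower bounds use only the It\^o isometry for $W_1,W_2,\dots$. They remain valid if these are martingales with jumps, orthogonal to each other and to $W_0$, with predictable variance $dt$.}

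The average {\sc frc}, the volatility and the Sharpe ratio of a model are
\begin{equation}
m(x)=\av{f(t,x)-r(t)},\qquad \sigma(x)=\|\vec\sigma(t,x)\|,\qquad \Lambda=\|\vec\lambda(t)\|.
\end{equation}
The last name is justified because $|\vec\lambda(t)|$ bounds the instantaneous Sharpe ratio of every portfolio. In each model that we construct, $\vec\lambda$ is a bounded process plus an affine function of a stationary Gaussian process. Novikov's condition then holds on short intervals, so an equivalent martingale measure exists on every finite horizon.

We begin with the average {\sc frc}.

\medskip\noindent{\bf Result 1.} {\it Let $m$ be continuously differentiable with $m(0)=0$ and $m'>0$, and let $\sigma$ be continuous and positive. There is a model whose spot has zero mean drift, with average {\sc frc} $m$, volatility $\sigma$ and Sharpe ratio $\Lambda$, if and only if
\begin{equation}\label{res1}
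\Lambda^2\ \ge\ \max_{0\le x\le L}\left[2\chi\, m(x)+\frac{m'(x)^2}{\sigma(x)^2}\right].
\end{equation}
The model can then be taken Gaussian, with two factors and a constant $\vec\lambda$.}
\medskip

To prove necessity, put $\vec Y(t,x)=\vec\lambda(t)-\chi\vec\Sigma(t,x)$. By stationarity, $F(t+h,T)-F(t,T)$ has mean $m(x-h)-m(x)$. Comparing with Eq.~(\ref{hjm}) gives
\begin{equation}\label{slope}
m'(x)=\av{\vec\sigma(t,x)\cdot\vec Y(t,x)}.
\end{equation}
Since $\partial_x\vec Y=-\chi\vec\sigma$, the derivative of $\|\vec Y\|^2$ is $-2\chi m'$, and so $\|\vec Y\|^2=\Lambda^2-2\chi m$. The Cauchy-Schwarz inequality in Eq.~(\ref{slope}) now gives Eq.~(\ref{res1}).

For sufficiency we solve Eq.~(\ref{slope}) with deterministic vectors in the plane. If $\chi=0$, take $\vec\lambda=(\Lambda,0)$ and $\vec\sigma=(m'/\Lambda,\sqrt{\sigma^2-m'^2/\Lambda^2})$. If $\chi=1$, set
\begin{equation}
p=\sqrt{\Lambda^2-2m},\qquad \omega(x)=\int_0^x\frac{\sqrt{\sigma^2-m'^2/p^2}}{p}\,du,\qquad \vec Y=p\,(\cos\omega,\sin\omega),
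\end{equation}
which is well defined by Eq.~(\ref{res1}). Take $\vec\lambda=\vec Y(0)$ and $\vec\sigma=-\vec Y'$. Then $|\vec\sigma|^2=p'^2+p^2\omega'^2=\sigma^2$ and $\vec\sigma\cdot\vec Y=-pp'=m'$. In either case, extend $\vec\sigma$ continuously so that it vanishes beyond $L+1$. The curve
\[
F(t,T)=m(T-t)+\int_{-\infty}^t\vec\sigma(T-s)\cdot d\vec W(s)
\]
is stationary and satisfies Eq.~(\ref{hjm}). This completes the proof.

If the spot has mean drift $\mu$, Eqs.~(\ref{res1}) and (\ref{slope}) hold with $m(x)-\mu x$ in place of $m$. With one factor of deterministic volatility, Eq.~(\ref{slope}) then fixes the whole of $m$ from $\sigma$, $\mu$ and $\av{\lambda}$. This rigidity explains the poor fit in \cite{MB}, and no time dependence of $\lambda$ can cure it. A second factor removes it.

For the {\sc usd} fits of \cite{MB} we have $a/\sigma_r=0.049/0.047$, $\theta_{\min}=0.25$ years, $\theta_{\max}=9.5$ years, and $\sigma\ge\sigma(0)=\sigma_r$. Replacing $\sigma$ by $\sigma_r$ bounds the bracket in Eq.~(\ref{res1}) by a convex function of $\sqrt\theta$. With 250 trading days per year, this function equals $1.09$ per year at $\theta_{\min}$, where the bound is exact, and at most $0.07$ at $\theta_{\max}$. The least Sharpe ratio is therefore
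\begin{equation}
\Lambda=\frac{a}{2\sigma_r\sqrt{\theta_{\min}}}\simeq1.04\ \mbox{per }\sqrt{\mbox{year}}.
\end{equation}
At this value both fitted curves are reproduced exactly, whereas the best one-factor fit in \cite{MB} used $\lambda=4.4$. On the other hand, integrating $m'^2\le\Lambda^2\sigma^2$ gives $\frac14a^2\log(\theta_{\max}/\theta_{\min})\le\Lambda^2\int\sigma^2dx$. The square-root law thus cannot extend to zero maturity in any model with finite Sharpe ratio and finite integrated variance.

We now include the anticipated trend, and from here on we take $\chi=0$. The phenomenological curve of \cite{MB}, with an unbiased random walk for the spot, is
\begin{equation}\label{target}
f^*(t,x)=r^*(t)+m(x)+{\cal R}(x)b(t),\qquad dr^*=\sigma_r\,dB,\qquad db=-\kappa b\,dt+dr^*.
\end{equation}
Here $B$ is a Brownian motion, $b$ is stationary, and $\kappa$ is the $\lambda_b$ of \cite{MB}. We assume that $m$ and ${\cal R}$ are twice continuously differentiable and vanish at $0$, and that $\rho=\sigma_r(1+{\cal R})$ is positive. Let $\xi=b\sqrt{2\kappa}/\sigma_r$, which has unit variance. At fixed expiry,
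\begin{equation}\label{carry}
d_tF^*=\rho(x)\,dB-c(t,x)\,dt,\qquad c(t,x)=c_A(x)+c_T(x)\,\xi(t),
\end{equation}
where $c_A=m'$ and $c_T=\sigma_r({\cal R}'+\kappa{\cal R})/\sqrt{2\kappa}$ come from the average curve and from the trend.

To compare a model with Eq.~(\ref{target}) we take $B=W_0$, and require the residual $z=f-f^*$ to be square integrable and jointly stationary with the other ingredients. We write $Z(t,T)=z(t,T-t)$. Let $\G_t$ be the history of the increments of $B$ up to time $t$, and put
\begin{equation}
E(x)=\|z(t,x)\|,\qquad \bar E(x)=\|\av{z(t,x)\,|\,\G_t}\|\le E(x).
\end{equation}
If the model has spot $r^*$ and average curve $m$, then $E$ is the error measured in \cite{MB}.\footnote{In our constructions the spot is $r^*(t)+z(t,0)$. Recomputing $b$ from this spot changes it by $z(t,0)-\kappa\int_0^\infty e^{-\kappa u}z(t-u,0)\,du$. The error in the sense of \cite{MB} is therefore at most $E(x)+(1+2|{\cal R}(x)|)E(0)$, which is of the same order as the errors we obtain.} The weaker condition $\bar E=0$ says that Eq.~(\ref{target}) is the best predictor of the curve given $\G_t$, however large the residual may be.

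Let the volatility to be matched be $\sigma=\sqrt{\rho^2+v^2}$, where $v\ge0$ is continuous and $v(0)=0$. Thus $v$ is the part of the volatility that Eq.~(\ref{target}) does not explain. Define
\begin{equation}
\gamma(t)=\frac{c(t,0)}{\sigma_r},\qquad D(t,x)=c(t,x)-\rho(x)\gamma(t),
\end{equation}
\begin{equation}\label{res2}
K=\sup\Av{\Bigl(\sum_iw_i\frac{D(t,x_i)^2}{v(x_i)^2}\Bigr)^{1/2}},\qquad \Lambda_*^2=\av{\gamma^2}+K^2.
\end{equation}
The supremum is over finite sets of points $x_i\in(0,L]$ and positive weights $w_i$ with sum one. We use the convention $0/0=0$, and a nonzero number divided by $0$ is infinite. The averages in Eq.~(\ref{res2}) are one-dimensional Gaussian integrals over $\xi$.

\medskip\noindent{\bf Result 2.} {\it (i) Consider any sequence of models whose volatilities converge uniformly to $\sigma$, and for which $\bar E(x)\to0$ at each $x$. Then $\liminf\Lambda\ge\Lambda_*$. In particular, every single model with volatility $\sigma$ and $\bar E=0$ has $\Lambda\ge\Lambda_*$.

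(ii) If $\Lambda_*<\infty$, there is a sequence of three-factor models with continuous paths whose volatilities converge uniformly to $\sigma$, and for which $\max_xE(x)\to0$ and $\Lambda\to\Lambda_*$.}
\medskip

We first prove (i), omitting the index of the sequence. We may assume that $\Lambda$ has a finite limit $\Lambda_\infty$. The variables $\av{\lambda_0(0)|\G_0}$ are bounded in the $L^2$ space of $B$, so along a subsequence they have a weak limit $\hat\gamma(0)$. Its time shifts form a stationary, mean-square continuous process $\hat\gamma(t)$. Let $\vec n$ be the unit vector along $W_0$, and put
\[
\vec\mu=\vec\lambda-\hat\gamma\,\vec n,\qquad \vec\eta=\vec\sigma-\rho\,\vec n,\qquad \hat D=c-\rho\hat\gamma .
\]
Then $\av{\mu_0(t)\zeta}\to0$ for every square integrable $\G_t$-measurable $\zeta$, and $\|\vec\mu\|^2\to M^2:=\Lambda_\infty^2-\av{\hat\gamma^2}$. Subtracting Eq.~(\ref{carry}) from Eq.~(\ref{hjm}) gives
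\begin{equation}\label{dZ}
d_tZ=\vec\eta\cdot d\vec W+\beta\,dt,\qquad
\beta=c-\vec\sigma\cdot\vec\lambda=\hat D-\rho\mu_0-\eta_0\hat\gamma-\vec\eta\cdot\vec\mu .
\end{equation}
Note that $\av{|\beta|}\le C_0$, uniformly in $x$ and along the sequence. Also $\av{\zeta Z(t,T)}\to0$ for every bounded functional $\zeta$ of $B$. This follows from $\bar E\to0$, because the increments of $B$ after $t$ are independent of $Z(t,T)$ and $\G_t$.

The first step is to show that the residual cannot keep an exposure to $B$. We claim that for $T\in(0,L]$ and every square integrable $\G$-predictable $H$,
\begin{equation}\label{weak}
\Av{\int_0^TH(t)\,\eta_0(t,T-t)\,dt}\to0 .
\end{equation}
The left side is a uniformly bounded sequence of linear functionals of $H$. Let the $\G$-predictable process $\bar\eta$ represent a weak limit point, and put $N(t)=\int_0^t\bar\eta\,dB$. Take a partition of $[0,T]$, and let $\zeta_i$ be the sign of the increment $\Delta_iN$ over its $i$-th interval. By It\^o's representation theorem, $\zeta_i$ is a variable known at the start of that interval plus a stochastic integral against $B$. Along the relevant subsequence, the isometry therefore gives $\av{\zeta_i\int_i\vec\eta\cdot d\vec W}\to\av{\zeta_i\Delta_iN}$. Since $\av{\zeta_i\Delta_iZ}\to0$, Eq.~(\ref{dZ}) yields
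\[
\sum_i\av{|\Delta_iN|}=-\lim\sum_i\Av{\zeta_i\int_i\beta\,dt}\le C_0T .
\]
The continuous martingale $N$ thus has finite variation, and so it vanishes. This proves Eq.~(\ref{weak}). As $\|\vec\eta\|^2=\|\vec\sigma\|^2-\rho^2-2\rho\av{\eta_0}$, it also follows that for $h\le T$,
\begin{equation}\label{resvol}
\int_0^h\|\vec\eta(t,T-t)\|^2dt\to\int_0^hv(T-t)^2dt .
\end{equation}

The second step is to test the model with a portfolio. Fix points $x_i$, weights $w_i$ and numbers $a_i>v(x_i)$. Put
\[
U=\Bigl(\sum_iw_i\frac{\hat D(0,x_i)^2}{a_i^2}\Bigr)^{1/2},\qquad \pi_i=\frac{\hat D(0,x_i)}{a_iU},
\]
with $\pi_i=0$ if $U=0$. The $\pi_i$ are bounded and $\G_0$-measurable, and $\sum_i w_i\pi_i^2\le1$. Choose $h<\min x_i$ so small that $v(x_i-t)\le a_i$ for $0\le t\le h$. Multiply Eq.~(\ref{dZ}) at $T=x_i$ by $w_i\pi_i/a_i$, sum over $i$, integrate over $[0,h]$ and average. The martingale term has zero mean. The terms in $Z$, $\rho\mu_0$ and $\eta_0\hat\gamma$ tend to zero, the last one by Eq.~(\ref{weak}). What remains is
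\[
\int_0^h\sum_i\frac{w_i}{a_i}\av{\pi_i\hat D(t,x_i-t)}\,dt
=\lim\int_0^h\Av{\vec\mu(t)\cdot\sum_i\frac{w_i\pi_i}{a_i}\,\vec\eta(t,x_i-t)}dt\le Mh .
\]
The inequality uses $|\sum_iw_i\pi_i\vec\eta_i/a_i|^2\le\sum_iw_i|\vec\eta_i|^2/a_i^2$, Cauchy-Schwarz and Eq.~(\ref{resvol}). Dividing by $h$ and letting $h\to0$ gives $\av U\le M$. Now let $a_i$ decrease to $v(x_i)$. With a single point we obtain $\av{|\hat D(0,x)|}\le Mv(x)$, and letting $x\to0$ shows that $\hat\gamma=\gamma$. With several points we then obtain $K\le M$, which is (i).

The proof of (ii) needs a suitable profile $\ell(\xi)$ for the price of the residual risk. We claim that for each $\tau>0$ there is a bounded continuous function $\ell\ge\tau$ with
\begin{equation}\label{ell}
\av{\ell^2}\le(K+\tau)^2,\qquad \av{D(t,x)^2/\ell^2}\le v(x)^2+\tau\quad\mbox{for all }x .
\end{equation}
This is a finite form of Maurey's factorization theorem \cite{Maurey}, and we include the argument. Take a grid $x_i$ and put $G_i=D(t,x_i)/v(x_i)$, which is affine in $\xi$ because $K<\infty$. Let $U=(\tau^2+\sum_iw_iG_i^2)^{1/2}$, with nonnegative weights of sum one chosen to maximize $\av U$. The maximum $K_\tau$ lies between $\tau$ and $K+\tau$. Moving the weights towards the point $x_i$ cannot increase $\av U$, so $\av{(\tau^2+G_i^2)/U}\le K_\tau$. Hence $\ell^2=K_\tau U$ satisfies $\ell\ge\tau$, $\av{\ell^2}=K_\tau^2$ and $\av{D(t,x_i)^2/\ell^2}\le v(x_i)^2$. Since $\ell\ge\tau$ for every grid, the functions $x\mapsto\av{D^2/\ell^2}$ are equicontinuous. A fine grid therefore gives Eq.~(\ref{ell}) with $\tau/2$ to spare, and this margin allows us to cap $\ell$ at a large constant.

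Put $q(x)^2=v(x)^2+\tau-\av{D(t,x)^2/\ell^2}$. Extend $q$ and the two coefficients of $D$ continuously so that they vanish beyond $L+1$. The idea is to let the residual absorb the drift $D$ for a short time, and then to remove it by a burst of volatility. Cut time at the points $t_k=t_0+k\delta$, where $t_0$ is uniform on $[0,\delta)$, independent of $\vec W$ and known to the market. The random $t_0$ makes the construction stationary. Write $\ell_k=\ell(\xi(t_k))$ and, for $t_k\le t\le t_{k+1}$,
\begin{equation}
A_k(t,T)=\int_{t_k}^tD(s,T-s)\,ds+\sqrt\delta\,\ell_k\,q(T-t_k)\bigl[W_2(t)-W_2(t_k)\bigr].
\end{equation}
We set $A_k=0$ before $t_k$ and freeze it after $t_{k+1}$. Let $Y_k=1$ until $t_{k+1}$. After that let
\begin{equation}
dY_k=\alpha\bigl(dW_1-\alpha\delta\ell_k^2\,dt\bigr),
\end{equation}
and freeze $Y_k$ when it reaches zero or at $t_{k+2}$, whichever comes first. Define $F=F^*+\sum_kA_kY_k$, which is a finite sum. For $t_{k+1}<t<t_{k+2}$ this is a model of the form (\ref{hjm}), with
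\begin{equation}\label{burst}
\vec\sigma=\bigl(\rho,\ \alpha A_k{\bf 1}_{Y_k>0},\ \sqrt\delta\,\ell_{k+1}q(T-t_{k+1})\bigr),\qquad
\vec\lambda=\bigl(\gamma,\ \alpha\delta\ell_k^2{\bf 1}_{Y_k>0},\ 0\bigr).
\end{equation}

To estimate this model, condition on $t_0$, $B$ and $W_2$. In the clock $\alpha^2(t-t_{k+1})$, the process $Y_k$ is a Brownian motion started at $1$ with drift $-\nu$, where $\nu=\delta\ell_k^2$. It runs for a clock time $S$ equal to the smaller of $\alpha^2\delta$ and its hitting time of zero. That hitting time has mean $1/\nu$. The final value of $Y_k$ is at most the positive part of the unstopped motion at clock time $\alpha^2\delta$. For fixed $\delta$, $\nu$ ranges over a compact subset of $(0,\infty)$. We can therefore choose $\alpha$ so large that, conditionally,
\begin{equation}\label{hit}
1-\delta\le\nu\av S\le1,\qquad \av{Y_k(t_{k+2})^2}\le\delta .
\end{equation}
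Moreover $e^{2\nu Y_k}$ is a positive local martingale, and $e^{2\nu y}\ge1+2\nu^2y^2$ for $y\ge0$. So at all times $\av{Y_k^2}\le(e^{2\nu}-1)/2\nu^2=O(1/\delta)$.

We now let $\delta\to0$ at fixed $\tau$. Stationary averages equal averages over one interval of length $\delta$.

For the Sharpe ratio, Eqs.~(\ref{burst}) and (\ref{hit}) give $\av{\lambda_1^2}=\delta\av{\ell_k^4S}\le\av{\ell^2}$. Hence $\Lambda^2\le\av{\gamma^2}+(K+\tau)^2$.

For the volatility, let ${\cal N}=[W_2(t_{k+1})-W_2(t_k)]/\sqrt\delta$. During the burst,
\[
A_k(t,t+x)/\delta=D(t_k,x)+\ell_k\,q(x)\,{\cal N}+o(1).
\]
The supremum of the remainder over $t$ and $x$ depends only on the conditioning variables, and it tends to zero in mean square. By Eq.~(\ref{hit}), $\av{\sigma_1^2}\to\av{(D+\ell q{\cal N})^2/\ell^2}=v^2+\tau$, uniformly in $x$. Also $\av{\sigma_2^2}=O(\delta)$.

For the error, each $A_k$ has root mean square $O(\delta)$. The term being accumulated thus contributes $O(\delta)$ to $E(x)$, and the term being removed contributes $O(\sqrt\delta)$. There are $O(1/\delta)$ frozen terms, each of size $O(\delta^{3/2})$ by Eq.~(\ref{hit}). Hence $\max_xE(x)=O(\sqrt\delta)$.

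Letting $\tau\to0$ slowly gives the required sequence with $\limsup\Lambda\le\Lambda_*$, and (i) gives convergence. This proves Result 2.

The first term of $\Lambda_*^2$ equals $m'(0)^2/\sigma_r^2+{\cal R}'(0)^2/2\kappa$. The fits of \cite{MB} give ${\cal R}'(0)\simeq2.04$ and $\kappa=2.5$ per year, so this term alone requires $\Lambda\ge1.38$ per $\sqrt{\mbox{year}}$. At six months they give ${\cal R}\simeq0.36$ and $|\av D|\simeq0.68\,\sigma_r$, so that $K\ge0.68\,\sigma_r/v$ at that maturity. The calibration used in \cite{MB} is $\sigma=\rho$, that is $v=0$, and then $K=\infty$. Under this calibration the failure found there extends to all models: none can approach Eq.~(\ref{target}) with a bounded Sharpe ratio, whatever its factors, its stochastic volatility or its jumps.

\section{Comparison with Gaussian HJM}

The models of Result 2 rely on violent bursts of volatility. We now ask how well Gaussian models can do. By this we mean that $\vec\sigma(t,x)=\vec\sigma(x)$ is deterministic, while the number of factors and the process $\vec\lambda(t)$ remain arbitrary.

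We use the scalar product $(\phi,\psi)=L^{-1}\int_0^L\phi\psi\,dx$. Let $\Lambda_G(\epsilon)$ be the infimum of $\Lambda$ over all Gaussian models with $(E,E)\le\epsilon^2$. Project $c_A$ and $c_T$ orthogonally to $\rho$, and let $s_1^2\ge s_2^2\ge0$ be the eigenvalues of the $2\times2$ Gram matrix of the two projections. Define
\begin{equation}\label{Gamma}
\Gamma=\bigl(s_1^{2/3}+s_2^{2/3}\bigr)^{3/2}.
\end{equation}

If $\Gamma=0$, then $c$ is a multiple of $\rho$, and Eq.~(\ref{carry}) is itself a one-factor {\sc hjm} model. This requires $m'\propto1+{\cal R}$ and ${\cal R}'+\kappa{\cal R}=k(1+{\cal R})$ for some constant $k$. The risk-neutral drift of the spot is then $m'(0)+kb$. This is the two-factor model of Hull and White \cite{HW}, with perfectly correlated factors and no mean reversion of the spot. Since ${\cal R}$ solves an autonomous first order equation, it is monotone. A humped volatility therefore forces $\Gamma>0$.

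\medskip\noindent{\bf Result 3.} {\it If $\Gamma>0$, then
\begin{equation}\label{res3}
\lim_{\epsilon\to0}\ \epsilon\,\Lambda_G(\epsilon)^2=\Gamma .
\end{equation}
The limit is attained by models with at most four factors and an affine market price of risk, whose average {\sc frc} is exactly $m$ and whose volatility is exactly $\rho$.}
\medskip

Let $n\le2$ be the number of nonzero $s_j$. The singular value decomposition gives
\begin{equation}\label{svd}
c(t,x)=\rho(x)\gamma_0(t)+\sum_{j=1}^ne_j(x)g_j(t),\qquad \av{g_ig_j}=s_j^2\delta_{ij}.
\end{equation}
The $e_j$ are orthonormal, orthogonal to $\rho$ and continuously differentiable. The coefficients $\gamma_0$ and $g_j$ are affine in $\xi$.

We begin with the construction. Extend the $e_j$ to continuously differentiable functions on $[0,\infty)$ with bounded support. Set
\[
\epsilon_j=\epsilon\,(s_j/\Gamma)^{1/3},\qquad k_j=s_j/\epsilon_j,\qquad \eta_j^2=2s_j\epsilon_j ,
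\]
so that $\sum_j\epsilon_j^2=\epsilon^2$ and $\sum_js_j/\epsilon_j=\Gamma/\epsilon$. Let $X_j$ be the stationary solution of $dX_j=-k_jX_j\,dt+\eta_j\,dW_j$, which has variance $\epsilon_j^2$. Define
\begin{equation}\label{model}
F(t,T)=F^*(t,T)+\sum_{j=1}^n\int_{-\infty}^te_j(T-s)\,dX_j(s).
\end{equation}
By Eqs.~(\ref{carry}) and (\ref{svd}),
\begin{equation}
d_tF=\rho\,(dB-\gamma_0\,dt)+\sum_j\eta_je_j\,(dW_j-\lambda_j\,dt),\qquad \lambda_j=\frac{g_j+k_jX_j}{\eta_j}.
\end{equation}
This is a Gaussian {\sc hjm} model. Since $X_j$ is centred and independent of $g_j$, we have $\av{\lambda_j^2}=s_j/\epsilon_j$. Hence $\Lambda^2=\av{\gamma_0^2}+\Gamma/\epsilon$. Integration by parts gives
\begin{equation}\label{parts}
z(t,x)=\sum_j\Bigl[e_j(x)X_j(t)+\int_0^\infty e_j'(x+u)X_j(t-u)\,du\Bigr].
\end{equation}
The $j$-th integral has variance at most $(2\epsilon_j^2/k_j)\int e_j'^2=O(\epsilon^3)$. Thus $(E,E)=\epsilon^2(1+o(1))$, and $E(x)=O(\epsilon)$ uniformly. The residual is centred and independent of $B$. So for every $\epsilon$ this model has average {\sc frc} $m$, and Eq.~(\ref{target}) is exactly its regression on the history of $B$.

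Its squared volatility is $\rho^2+Q$, where $Q=\sum_j\eta_j^2e_j^2=O(\epsilon)$. One more factor removes the excess. For small $\epsilon$ put $\psi=\frac12(\rho-\sqrt{\rho^2-2Q})$, and extend it as before. Both $\psi$ and $\psi'$ are $O(\epsilon)$. Add $\int_{-\infty}^t\psi(T-s)\,dX_3(s)$ to Eq.~(\ref{model}), where $X_3$ is the stationary solution of
\[
dX_3=-k_3X_3\,dt-dB+dW_3,\qquad k_3=\epsilon^{-1/2}.
\]
This adds $-\psi\,(dB-\gamma_0\,dt)+\psi\,(dW_3-\lambda_3\,dt)$ to $d_tF$, with $\lambda_3=\gamma_0+k_3X_3$. The squared volatility becomes $(\rho-\psi)^2+\psi^2+Q=\rho^2$, and the average curve is unchanged. Since $\av{X_3^2}=1/k_3$, the same integration by parts shows that $E$ changes by $O(\epsilon^{5/4})$, while $\Lambda^2$ changes by $O(\epsilon^{-1/2})$. Rescaling $\epsilon$ by a factor $1+o(1)$ proves the upper bound in Eq.~(\ref{res3}).

For the lower bound, take any sequence of Gaussian models with $(E,E)\le\epsilon^2\to0$ and $\epsilon\Lambda^2\to J<\infty$. We must show that $J\ge\Gamma$. Choose smooth orthonormal functions $\phi_1,\dots,\phi_n$ which are orthogonal to $\rho$, vanish at $0$ and $L$, and are close to the $e_j$ in $L^2$. This is possible because smooth functions vanishing at both ends are dense in the orthogonal complement of $\rho$. We now use $X$ and $g$ for the vectors
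\[
X_j=(\phi_j,z(t,\cdot)),\qquad g_j=(\phi_j,c(t,\cdot)).
\]
The matrix $G=\av{gg^\top}$ is close to ${\rm diag}(s_j^2)$, so it is invertible. Bessel's inequality gives $\|X\|\le\epsilon$.

Let $\eta$ be the constant matrix with rows $(\phi_j,\vec\sigma)$, and put $C=\eta\eta^\top$ and $u=\eta\vec\lambda$. Write $X_j=L^{-1}\int\phi_j(T-t)Z(t,T)\,dT$ and apply the stochastic Fubini theorem. The boundary terms vanish and $(\phi_j,\rho)=0$, so
\begin{equation}
dX=\eta\,d\vec W-y\,dt,\qquad y_j=u_j-g_j+(\phi_j',z).
\end{equation}
The last term is $O(\epsilon)$ in root mean square. Apply It\^o's formula to $X$, $XX^\top$ and $X\xi$, recalling that $d\xi=-\kappa\xi\,dt+\sqrt{2\kappa}\,dB$. Stationarity gives
\begin{equation}\label{rules}
\av y=0,\qquad C=\av{yX^\top+Xy^\top},\qquad \av{y\,\xi}=\sqrt{2\kappa}\,\eta\vec n-\kappa\av{X\xi}.
\end{equation}
Since $\|u\|\le\Lambda\sqrt{\tr C}$, the second identity gives
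\[
\tr C\le2\epsilon\|y\|\le2\epsilon\Lambda\sqrt{\tr C}+O(\epsilon).
\]
As $\epsilon\Lambda=O(\sqrt\epsilon)$, it follows that $\tr C=O(\epsilon)$, and then that $\|u\|$ and $\|y\|$ are bounded. Because $g$ is affine in $\xi$, the other two identities give $\av{yg^\top}\to0$. We may therefore pass to a subsequence along which
\[
C/\epsilon\to\hat C,\qquad \av{XX^\top}/\epsilon^2\to V,\qquad \av{yy^\top}\to\Omega,\qquad \av{uu^\top}\to G+\Omega ,
\]
with $\tr V\le1$.

For every $\tau>0$ the matrix $\eta^\top(C+\tau\epsilon)^{-1}\eta$ is bounded by the identity. Hence $\Lambda^2\ge\av{u^\top(C+\tau\epsilon)^{-1}u}$, and in the limit $J\ge\tr[(G+\Omega)(\hat C+\tau)^{-1}]$. Letting $\tau\to0$ shows that $\hat C$ is invertible and that
\begin{equation}\label{J}
J\ge\tr(G\hat C^{-1})+\tr(\Omega\hat C^{-1}).
\end{equation}
Next, for any symmetric matrix $P$, Eq.~(\ref{rules}) gives
\[
\tr(PC)/\epsilon=2\av{y^\top PX}/\epsilon\le\av{y^\top\hat C^{-1}y}+\av{X^\top P\hat CPX}/\epsilon^2 .
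\]
In the limit, $\tr(P\hat C)\le\tr(\Omega\hat C^{-1})+\tr(P\hat CPV)$. If $V$ had a null vector, a large multiple of the projection on it would violate this inequality. So we may take $P=V^{-1}/2$, which gives $\tr(\Omega\hat C^{-1})\ge\frac14\tr(\hat CV^{-1})$.

Write $|\cdot|_2$ for the Hilbert-Schmidt norm. Inserting the last bound in Eq.~(\ref{J}), and using the arithmetic-geometric mean inequality and $\tr V\le1$, we find
\begin{equation}\label{three}
J\ge\tr(G\hat C^{-1})+\tfrac14\tr(\hat CV^{-1})\ge\bigl|G^{1/2}\hat C^{-1/2}\bigr|_2\,\bigl|\hat C^{1/2}V^{-1/2}\bigr|_2\,\bigl|V^{1/2}\bigr|_2 .
\end{equation}
The product of these three matrices is $G^{1/2}$. Horn's inequalities \cite[Section 3.3]{HoJo} state that the ordered singular values of a product satisfy
\[
\sum_js_j(A_1A_2A_3)^p\le\sum_j\bigl[s_j(A_1)\,s_j(A_2)\,s_j(A_3)\bigr]^p\qquad\mbox{for all }p>0 .
\]
Take $p=2/3$ and apply H\"older's inequality with three exponents equal to $3$. The right side of Eq.~(\ref{three}) is then at least $(\tr G^{1/3})^{3/2}$. This quantity tends to $\Gamma$ as the $\phi_j$ approach the $e_j$, which completes the proof.

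The two terms in Eq.~(\ref{three}) show where the trade-off comes from. A portfolio hedged against the spot still earns a drift. If its residual noise is weak, this drift has a high Sharpe ratio. If its residual noise is strong, the residual can stay small only by reverting quickly, and betting on that reversion has a high Sharpe ratio. This is one mechanism by which a close Gaussian fit can produce very large Sharpe ratios, such as those reported in \cite{Duffee}.

We summarize as follows. The square-root law does not conflict with the {\sc hjm} framework on the observed range of maturities. Two Gaussian factors reproduce it together with the humped volatility, and no model does so at a Sharpe ratio below Eq.~(\ref{res1}). Adding the anticipated trend raises the least Sharpe ratio to $\Lambda_*$, which is infinite when the trend is made to explain all of the volatility. Gaussian models calibrated exactly as in \cite{MB} can nevertheless follow the trend to any accuracy, and the best of them have an error asymptotic to $\Gamma/\Lambda^2$. The failure of the one-factor model is thus part of a quantitative law that constrains every Gaussian model.

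Some questions remain. Results 2 and 3 are proved for futures rates, and their sharpness statements concern the limit of small error. We have not determined the optimal error at a fixed Sharpe ratio, nor the rate at which $\Lambda$ must diverge for non-Gaussian models when $\Lambda_*=\infty$. It would also be useful to fit Eq.~(\ref{model}) to data, since it ties the size of the residual to its reversion time through $k_j\epsilon_j=s_j$.

\end{document}
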